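\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\kk}{\Bbbk}
\newcommand{\toba}{\mathscr B}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\G}{\mathbb G}
\newcommand{\sF}{\mathsf F}
\newcommand{\sT}{\mathsf T}
\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cotor}{Cotor}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

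\begin{document}

\title[Pointed Hopf algebras in arbitrary characteristic]{Pointed Hopf algebras with non-simple braidings in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a pointed Hopf algebra over an algebraically closed field of any characteristic, with a possibly infinite group of group-like elements. Assume that the dimension of its diagram is finite and non-zero in the field. We prove that $H$ is generated in degree one whenever its infinitesimal braiding is connected and non-simple. In general, we reduce this problem to a single kind of relation in rank one.

If $\dim H$ is itself finite and non-zero in the field, we show that $H$ is a cocycle deformation of a bosonized Nichols algebra for all connected braidings of rank at least three, and for all those of rank two except one family. The proofs use reflections and need no presentation of the Nichols algebra.
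\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The coradical filtration attaches to a pointed Hopf algebra $H$, with group of group-like elements $G$, a graded Hopf algebra $\gr H\simeq R\#\kk G$. The diagram $R$ contains the Nichols algebra $\toba(V)$ of the infinitesimal braiding $V=R^1$. Once the finite-dimensional Nichols algebras are known, the Lifting Method \cite{AS} leaves two problems. One is to decide whether $R=\toba(V)$, that is, whether $H$ is generated in degree one. The other is to recover $H$ from $\gr H$, ideally as a cocycle deformation. For finite abelian groups in characteristic zero they were solved in \cite{An} and \cite{AnGI}.

For non-abelian groups, Heckenberger and Vendramin classified the finite-dimensional Nichols algebras of connected semisimple modules of rank at least two, over any field \cite{HV1,HV2}. Angiono, Lentner and Sanmarco \cite{ALS} solved both problems in characteristic zero for the standard types $\alpha_\theta,\gamma_\theta,\delta_\theta,\epsilon_\theta,\phi_4$, which exhaust the ranks at least four. Three of the exceptional modules of rank two are treated in \cite{AnS,AnGu}. These works rely on explicit presentations. Still in characteristic zero, generation in degree one was proved for odd dimension in \cite{AHV}, and a proof for all finite-dimensional pointed Hopf algebras is proposed in the preprint \cite{P}.

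In characteristic $p>0$ both statements can fail, see \cite{X} for a recent study. If $x$ has a self-braiding of order $N>1$, then the dual of $\kk[x]/(x^{Np})$ is a diagram that is not generated in degree one. The restricted enveloping algebra of a non-abelian restricted Lie algebra is not a cocycle deformation of its graded Hopf algebra, because cocycles do not change a cocommutative Hopf algebra. In both examples $p$ divides $\dim R$.

\subsection{Goals and content}
The natural statement to aim for is that divisibility by $p$ is the only obstruction: $H$ should be generated in degree one if $\dim R\neq0$ in $\kk$, and a cocycle deformation of $\gr H$ if $\dim H\neq 0$ in $\kk$.

Our first main result, Theorem \ref{thm:gen}, proves the first assertion for every group, finite or not, and every connected non-simple braiding. The module $V$ need not be semisimple and its support need not generate $G$. More precisely, a counterexample must have an isolated simple factor with an \emph{odd relation}, see Definition \ref{def:odd}.

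Our second main result, Theorem \ref{thm:lift}, proves the second assertion for every connected braiding of rank at least three, and in rank two except for the tetrahedral family. It also allows several components. Thus the generation and cocycle deformation theorems of \cite{ALS} extend to non-standard braidings, to low rank, and to every characteristic prime to the dimension.

We do not reach the full statement. Odd relations are not excluded in general, and Theorem \ref{thm:lift} omits the tetrahedral family and most simple braidings. Unlike \cite{ALS}, we do not write down the relations of the liftings.

The paper is organized as follows. In \S\ref{sec:prelim} we collect what we need about reflections and the classification.

In \S\ref{sec:rels} we study relations in rank one and quantum Serre relations. The test we apply, adjoining a relation as a new generator, goes back to \cite{AS}.

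In \S\ref{sec:gen} we reduce generation in degree one to these relations. The idea of reflecting pre-Nichols algebras comes from \cite{An} and from the Nichols systems of \cite{HS}.

In \S\ref{sec:lift} we apply reflections to a third cohomology group and prove that it vanishes. The use of coquasi-bialgebras there follows \cite{SS,AnGa}. We close with some questions in \S\ref{sec:future}.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Conventions}
The field $\kk$ is algebraically closed of characteristic $p\ge0$, and $\G_N'$ is the set of its roots of unity of order $N$. Groups are arbitrary until \S\ref{sec:lift}. A \emph{module} is a finite-dimensional Yetter--Drinfeld module over a group, and a \emph{point} is a one-dimensional module. We put $\I=\{1,\dots,\theta\}$, write $(\alpha_i)_{i\in\I}$ for the canonical basis of $\Z^\theta$, and write $|\beta|$ for the sum of the coordinates of $\beta$.

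\subsection{Factors and good modules}
For modules $X,Y$, the double braiding is
\begin{equation}\label{eq:c2}
c^2(x\ot y)=ghg^{-1}\cdot x\ot g\cdot y,\qquad x\in X_g,\ y\in Y_h.
\end{equation}
The twist $\vartheta(x)=g\cdot x$, $x\in X_g$, is a natural automorphism with $\vartheta_{X\ot Y}=c^2(\vartheta\ot\vartheta)$. On a simple module $U$ it is a scalar $q_U$, the \emph{label} of $U$. Two simple modules are \emph{adjacent} if $c^2\ne\id$ on their tensor product.

Let $G_V$ be the subgroup generated by $\supp V$. The \emph{factors} of $V$ are its composition factors over $G_V$, counted with multiplicity, and their number is the \emph{rank}. Adjacency makes them the vertices of a graph, so we may speak of \emph{components}, of \emph{isolated} factors and of \emph{connected} modules. By \eqref{eq:c2}, the supports of different components commute, and the support of one component acts by scalars on each factor in another. Hence the factors in a component $C$ remain simple over $G_C$.

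A module $U$ is \emph{elementary} if $\dim U>1$ and $U$ is simple over $G_U$. Then $G_U$ is non-abelian and generated by one conjugacy class. So it is not nilpotent, and $|\supp U|\ge3$. Every isolated factor is a point or elementary.

We write $\sF$, respectively $\sT$, for an elementary module with braiding $c(x_i\ot x_j)=-x_{iji^{-1}}\ot x_i$, where $i,j$ run over the transpositions of $\mathbb S_3$, respectively over a class of $3$-cycles in $\mathbb A_4$. Both types are stable under duality. The Hilbert series of $\toba(\sF)$ has coefficients $1,3,4,3,1$. That of $\toba(\sT)$ has coefficients $1,4,8,11,12,12,11,8,4,1$ if $p\ne2$, and $\dim\toba(\sT)=36$ if $p=2$; see \cite{HLV}.

\begin{definition}
A module $V$ is \emph{good} if $\dim\toba(V)$ is finite and non-zero in $\kk$.
\end{definition}

\begin{lemma}\label{lem:good}
Let $R$ be a finite-dimensional pre-Nichols algebra of $V$ with $\dim R\ne0$ in $\kk$.
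\begin{enumerate}
\item[(a)] $V$ is good. If $R$ is $\N_0^\theta$-graded, then its Hilbert series is a polynomial multiple of that of $\toba(V)$.
\item[(b)] If $W$ is a module of primitive elements of $R$ of degree at least two, then $V\oplus W$ is good.
\item[(c)] The direct sum $V^\circ$ of the factors of $V$ has an $\N_0^\theta$-graded pre-Nichols algebra $R^\circ$ of dimension $\dim R$. If $R\neq\toba(V)$, then $R^\circ\ne\toba(V^\circ)$.
\item[(d)] If $V'\subseteq V$ is a module over a subgroup, then the dimension of the subalgebra it generates divides $\dim R$, and $V'$ is good. The label of a good simple module is a root of unity different from $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S'\subseteq S$ be finite-dimensional connected graded braided Hopf algebras such that $S'\#\kk G'$ is a Hopf subalgebra of $S\#\kk G$. By \cite{R}, $S\#\kk G$ is free over $S'\#\kk G'$. So $S$ is projective over the local algebra $S'$, hence free with a homogeneous basis. Applied to the dual of $R\twoheadrightarrow\toba(V)$, this gives (a), and it then gives the first part of (d). For the label, note that a homogeneous vector with self-braiding $q$ generates a Nichols algebra of dimension $p$ or $\infty$, unless $q\neq 1$ is a root of unity.

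For (b), filter $R$ by the powers of $\kk\oplus V\oplus W$. The associated graded algebra is a pre-Nichols algebra of $V\oplus W$, and (a) applies.

For (c), take a composition series of $V$ over $G_V$. Give its terms increasing positive weights that are linearly independent over $\mathbb Q$, filter $R$ by total weight, and let $R^\circ$ be the associated graded Hopf algebra. The same construction for $\toba(V)$ shows that $\dim\toba(V^\circ)\le\dim\toba(V)$.
\end{proof}

\subsection{Reflections}\label{sub:refl}
We recall the following from \cite[Chapters 12--14]{HS}. Let $V=\bigoplus_{i\in\I}V_i$ be a sum of simple modules with $\dim\toba(V)<\infty$, graded by $\deg V_i=\alpha_i$. Put $q_i=q_{V_i}$ and $V_J=\bigoplus_{j\in J}V_j$. For $j\ne i$,
\[
L_{ij}=\bigoplus_{m\geq0}L_{ij}^m,\qquad L_{ij}^m=(\ad V_i)^mV_j\subseteq\toba(V),
\]
is a simple Yetter--Drinfeld module over $A_i=\toba(V_i)\#\kk G$. Its top degree is denoted $-a_{ij}$. The reflection $\rho_iV$ has the simple summands $V_i^*$ and $L_{ij}^{-a_{ij}}$, $j\neq i$.

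There is an isomorphism $\Omega$ of braided categories, from Yetter--Drinfeld modules over $A_i$ to those over $\toba(V_i^*)\#\kk G$, which preserves the underlying graded spaces. With $L=\bigoplus_{j\ne i}L_{ij}$ we have
\begin{equation}\label{eq:refl}
\toba(V)\simeq\toba(L)\#\toba(V_i),\qquad \toba(\rho_iV)\simeq\Omega(\toba(L))\#\toba(V_i^*).
\end{equation}
An old degree $\gamma$ has the new coordinates $s_i\gamma$, where $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$ and $a_{ii}=2$. Thus $s_i$ changes only the $i$-th coordinate. Reflections preserve $\dim\toba(V)$, the group $G_V$, and the partition into components.

The Weyl groupoid is finite. So for each $J\subseteq\I$ there is a \emph{longest sequence} of reflections at indices in $J$. Its composite $w$ satisfies
\begin{equation}\label{eq:w0}
w\{\alpha_j:j\in J\}=\{-\alpha_j:j\in J\},\qquad w\alpha_l\in\alpha_l+\N_0^J\quad(l\notin J).
\end{equation}

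\subsection{Heckenberger--Vendramin classification}
The next statement is extracted from \cite[\S1, Theorem 2.1]{HV1} and \cite[Theorem 2.5]{HV2}, which hold for all fields and groups. The examples that we omit have $p\in\{2,3\}$ and dimension divisible by $p$.

\begin{theorem}\label{thm:HV}
Let $V=\bigoplus_{i\in\I}V_i$ be a good connected sum of $\theta\ge2$ simple modules over a non-abelian group $G=G_V$. Then every summand of dimension greater than one has label $-1$.

\emph{(a)} If $\theta=2$, then up to order $(V_1,V_2)$ appears in the following table.
\begin{center}\small
\begin{tabular}{c|l|l|l|l|c}
&$V_1$&$V_2$&$\dim L_{12}^m$&$\dim L_{21}^m$&$\dim\toba(V)$\\\hline
1&$|\supp|=2$&$|\supp|=2$&$2,2$&$2,2$&$64$\\
2&$\sF$&point&$1,3,2$&$3,3$&$10368$\\
3&$\sF$&$\dim=2$, central support&$2,3,2$&$3,3$&$2304$\\
4&$\sF$&$|\supp|=2$, $\lambda=1$&$2,3,2$&$3,3$&$2304$\\
5&$\sF$&$|\supp|=2$, $\lambda\in\G_3'$&$2,3,1$&$3,3$&$10368$\\
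6&$|\supp|=4$&$|\supp|=2$, $\lambda\in\G_4'$&$2,4,2$&$4,4$&$2^{18}$\\
7&$\sT$&point&$1,4,4,1$&$4,4$&$6^3\,72^3$
\end{tabular}
\end{center}
Except for $V_2$ in row 3, $\dim V_i=|\supp V_i|$. A support with two elements is permuted non-trivially by each element of the other support. In rows 1 and 6 the group is nilpotent. In rows 2 and 7 the point has a label $\zeta\in\G'_6$, and $c^2=\zeta^{-1}$ on $V_1\ot V_2$.

In rows 2--6, $\supp V_1=g\langle\epsilon\rangle$, where $\epsilon$ has order $\dim V_1$, $g\epsilon=\epsilon^{-1}g$, $g^2$ is central, and $\supp V_2$ commutes with $\epsilon$. In rows 4--6, $\supp V_2=\{h,h\epsilon^{-1}\}$, and $\epsilon$ acts on the two homogeneous components of $V_2$ by $\lambda$ and $\lambda^{-1}$.

\emph{(b)} If $\theta\ge3$, then $\dim V_i=|\supp V_i|\le3$ and $a_{ij}\ge-2$ for all $i,j$. A summand of dimension three is of type $\sF$. Adjacent summands of dimension greater than one have non-commuting supports.
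\end{theorem}

\begin{lemma}\label{lem:closed}
Let $V$ be good and semisimple over $G_V$. Let $V'$ be either a reflection of $V$ or a sum of some of its simple summands.
\begin{enumerate}
\item[(a)] Each isolated factor of $V'$ is a point, is of type $\sF$ or $\sT$, or is an isolated factor of $V$ or the dual of one.
\item[(b)] If $V$ has no factor of type $\sT$, then neither has $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reflection preserves the components, and it fixes or dualizes each isolated factor. A non-isolated factor of type $\sT$ occurs only in a component of row 7, which is recognized by the dimension of its Nichols algebra. This settles the first case.

In the second case, let $U$ be an elementary factor of $V'$, a subquotient of $V_i$. The group $G_{V_i}$ is not nilpotent. By Theorem \ref{thm:HV}, $V_i$ is isolated or of type $\sF$ or $\sT$. So $V_i$ is elementary and $U=V_i$.
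\end{proof}

\section{Relations in rank one and two}\label{sec:rels}

Let $\mathcal J\subset T(V)$ be the defining ideal of $\toba(V)$. The module of minimal relations is
\[
\Rel(V)=\mathcal J/(V\mathcal J+\mathcal JV)\simeq\Tor_2^{\toba(V)}(\kk,\kk).
\]
Its component of degree $\beta$ is denoted $\Rel_\beta$. The first lemma is familiar for braidings of diagonal type.

\begin{lemma}\label{lem:twist}
The twist acts on $\Rel_\beta$ by $\prod_iq_i^{\beta_i}$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the antipode of $T(V)$ and $\mu$ its multiplication. Since $\mathcal S^2\mu=\mu(\mathcal S^2\ot\mathcal S^2)c^2$, the map $\vartheta\mathcal S^{-2}$ is an algebra automorphism. It acts on $V_i$ by $q_i$. For $r\in\mathcal J$, the element $\Delta(r)-r\ot1-1\ot r$ lies in $\mathcal J\ot T(V)^++T(V)^+\ot\mathcal J$. By the antipode axiom, $\mathcal S=-\id$ on $\Rel(V)$.
\end{proof}

\subsection{Rank one}

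\begin{definition}\label{def:odd}
An \emph{odd relation} of an elementary module $U$ is a one-dimensional subquotient $W$ of $\Rel(U)$, over $G_U$, which is not adjacent to $U$ and has label $q_W=-1\ne1$. We call $U$ \emph{anomalous} if $U$ or $U^*$ has an odd relation.
\end{definition}

\begin{prop}\label{prop:rank1}
Let $V$ be simple over $G=G_V$. Let $W$ be a simple subquotient of $\Rel_n$ such that $V\oplus W$ is good. Then $V$ is elementary and $W$ is an odd relation.
\end{prop}

\begin{proof}
We have $q_W=q_V^n\ne1$. The only relation of a good point has $n$ equal to the order of $q_V$. So $V$ is elementary.

Suppose that $V$ and $W$ are adjacent. Then they appear in the table, and $V$, being elementary, is $\sF$ or $\sT$. So $n$ is odd and $q_W=-1$, which leaves rows 3--5. There $\supp W$ commutes with $\epsilon$. But a product of an odd number of elements of $g\langle\epsilon\rangle$ inverts $\epsilon$, a contradiction.

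Hence they are not adjacent. By \eqref{eq:c2}, $\supp W$ is central and $\supp V$ acts on $W$ by scalars, so $W$ is a point. As $c^2=\id$ on $V^{\ot n}\ot W$, the same holds on $W\ot W$. Thus $q_W^2=1$.
\end{proof}

\begin{lemma}\label{lem:notanom}
Let $U$ be good and elementary, and let $d$ be the order of the abelianization of $G_U/Z(G_U)$. Then $U$ is not anomalous if $p=2$, if $q_U^d$ has odd order, or if $U$ is of type $\sF$ or $\sT$.
\end{lemma}

\begin{proof}
The hypotheses are stable under duality, and the case $p=2$ is clear. An odd relation of degree $n$ has central support, so $d\mid n$, and $q_U^n=-1$. This gives the second case, which includes $\sF$, where $d=2$.

For $\sT$ we have $d=3$ and $p\ne2,3$. The top degree is $9$, so $n\le10$, and therefore $n\in\{3,9\}$.

Put $Q=\ker(\id+c)\subset U^{\ot2}$, of dimension $8$. The quadratic cover of $\toba(U)$ has dimension $\dim(Q\ot U\cap U\ot Q)$ in degree three. This is the number of braid group orbits on triples of elements of the support. There are $11$ orbits: four of size $1$, six of size $8$ and one of size $12$. Since $\dim\toba^3(U)=11$, we get $\Rel_3=0$.

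Finally, $\Rel_9$ is a subquotient of the kernel of $U\ot\toba^8(U)\twoheadrightarrow\toba^9(U)$, and $\toba^8(U)\simeq U^*\ot\toba^9(U)$ by Poincar\'e duality. The part of $U\ot U^*$ with central support is the permutation module of $\mathbb A_4$ on four letters. It has exactly one composition factor of dimension one. So the kernel has no one-dimensional composition factor.
\end{proof}

\subsection{Quantum Serre relations}
Let $V_1\oplus V_2$ be a good sum of two simple modules. Let $N=\bigoplus_m N^m$ be the kernel of the adjoint action $\toba(V_1)\ot V_2\twoheadrightarrow L_{12}$. Then $N^1=\ker(\id-c^2)\subseteq V_1\ot V_2$. Modulo the relations of $\toba(V_1)$, the part of $\mathcal J$ that is linear in $V_2$ is $N\ot\toba(V_1)$. Hence
\begin{equation}\label{eq:serre}
\Rel_{m\alpha_1+\alpha_2}\simeq N^m/V_1N^{m-1}.
\end{equation}
This vanishes for $m>1-a_{12}$. If $V_1$ is a point, it is non-zero only when $m=1-a_{12}$ and $m$ is smaller than the order of $q_1$. It is then $V_1^{\ot m}\ot V_2$.

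\begin{prop}\label{prop:rank2}
Assume that the supports of $V_1$ and $V_2$ generate $G$. Let $W$ be a simple subquotient of $\Rel_{m\alpha_1+\alpha_2}$.
\begin{enumerate}
\item[(a)] If $G$ is non-abelian and $V_1,V_2$ are adjacent, then $V_1\oplus W$ is not good.
\item[(b)] In all cases, $V_1\oplus V_2\oplus W$ is not good.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $q_W=q_1^mq_2$. We argue by contradiction, in four steps.

\smallskip\noindent\textbf{Step 1.} \emph{Claim (b) holds if $G$ is abelian.}

Here $W$ is spanned by $(\ad x_1)^mx_2$, with $m=1-a_{12}$ and $q_1^m\ne1$. Suppose that $V_1\oplus V_2\oplus W$ is good, with braiding matrix $(q_{ij})$. The entries generate a finitely generated subgroup of $\kk^\times$, which we embed in $\mathbb C^\times$.

Every iterated reflection is good, so its labels are roots of unity different from $1$. Its Cartan integers are therefore given by
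\[
-a_{ij}=\min\{n\geq 0: q_{ii}^{n+1}=1\text{ or }q_{ii}^nq_{ij}q_{ji}=1\},
\]
and this formula is unaffected by the embedding. So the complex matrix has the same finite Cartan graph, and its Nichols algebra is finite-dimensional.

By \cite[Proposition 6.2]{AKM}, for such a complex Nichols algebra no relation in the presentation of \cite{An} has the same group degree and character as a generator. But $(\ad x_1)^mx_2$ is one of these relations, and over $\Z^2$ it has the degree and character of the third generator.

\smallskip\noindent\textbf{Step 2.} \emph{Claim (b) holds if $G$ is non-abelian and $V_1,V_2$ are not adjacent.}

Now $m=1$. By symmetry we may assume that $V_1$ is elementary. Choose $g\in\supp V_1$ and $h\in\supp V_2$ with $gh\in\supp W$. The element $h$ is central in $G'=\langle G_{V_1},h\rangle$. So $W$ contains a simple module $W'$ over $G'$ with support $(\supp V_1)h$.

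The supports of $V_1$ and $W'$ generate $G'$, do not commute, and have the same cardinality, which is at least three. No row of the table allows this. So $V_1\oplus W'$ is not good, and Lemma \ref{lem:good}(d) applies.

\smallskip
It remains to prove (a). Thus $(V_1,V_2)$ is in the table, in one of the two orders, and we suppose that $V_1\oplus W$ is good. An element of $\supp W$ is a product of $m$ elements of $\supp V_1$ and one of $\supp V_2$. Hence the supports of $V_1$ and $W$ also generate $G$.

\smallskip\noindent\textbf{Step 3.} \emph{Neither $V_1$ nor $V_2$ is a point.}

If $V_1$ is the point, then $W=V_1^{\ot2}\ot V_2$. We get $c^2=\zeta^3=-1$ on $V_1\ot W$, while $\dim W>1$ and $q_W=-\zeta^2\ne-1$. This contradicts Theorem \ref{thm:HV}.

If $V_2$ is the point, then $m\le4$ and $q_W=(-1)^m\zeta\neq-1$. By Theorem \ref{thm:HV}, $c^2$ is a scalar $\nu$ on $V_1\ot W$, and either $\nu=1$, or $m$ is even and $\nu=\zeta^{-1}$. On $V_2\ot W$ we have $c^2=\zeta^{2-m}$. As $W$ is a subquotient of $V_1^{\ot m}\ot V_2$, computing $c^2$ on $W\ot W$ gives
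\[
\zeta^2=q_W^2=\nu^m\zeta^{2-m}.
\]
In both cases $6\mid m$, a contradiction.

\smallskip\noindent\textbf{Step 4.} \emph{The case $q_1=q_2=-1$ is impossible.}

Here $m\le3$ and $q_W=(-1)^{m+1}\ne1$, so $m=2$. We show that $N^2=V_1N^1$, which contradicts \eqref{eq:serre}. Put $Q=\ker(\id+c)\subseteq V_1^{\ot2}$. The kernel of $V_1\ot N^1\to N^2$ is
\[
Y=(V_1\ot N^1)\cap(Q\ot V_2).
\]

Assume first that $\dim V_1=2$. Then $V_1$ is of diagonal type, with basis $x,x'$, and the table gives $\dim N^1=\dim V_2$ and $L_{12}^2=0$. If $c^2=\id$ on $V_1^{\ot2}$, then $\toba(V_1)$ is a quantum plane with socle $\toba^2(V_1)$. So $V_1N^1$ is a non-zero submodule of the simple module $N^2=\toba^2(V_1)\ot V_2$, and we are done.

Otherwise $V_1$ has a support with two elements, and $Q$ is spanned by $x\ot x$ and $x'\ot x'$. By \eqref{eq:c2}, $c^2$ interchanges $x\ot V_2$ and $x'\ot V_2$. So a non-zero element of $N^1$ has non-zero components in both, and $Y=0$. We conclude because $\dim V_1\ot N^1=2\dim V_2=\dim N^2$.

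Assume now that $n=\dim V_1\in\{3,4\}$, so that we are in rows 3--6. For $d\in\Z/n$, let $Q_d$ be the component of $Q$ of degree $g^2\epsilon^d$. We claim that $\epsilon$ acts trivially on $Q_d$ for $d\ne0$, and that $\dim Q_{\pm1}=1$.

The central element $g^2$ acts trivially on $V_1$. So in degree $g^2\epsilon^{\pm1}$ we have $c^2=\vartheta=\epsilon^{\pm1}$, and $\epsilon$ is trivial on $Q_{\pm1}$. In this degree $c$ permutes the $n$ basis lines cyclically, and $(-c)^n=\id$. This is clear for $\sF$. For $n=4$ it holds because the central element $\epsilon^2$ acts on $V_1$ by a sign. Hence $\dim Q_{\pm1}=1$. For $n=4$, the component of $V_1^{\ot 2}$ of degree $g^2\epsilon^2$ is spanned by the tensors $x\ot\epsilon x$ with $x$ homogeneous, and
\[
c(x\ot\epsilon x)=-\epsilon^{-1}x\ot x=-\epsilon\cdot(x\ot\epsilon x).
\]
So $\epsilon$ is trivial on $Q_2$, and $\dim Q_2=2$. This proves the claim.

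Thus $\dim\toba^2(V_1)$ is $4$ for $n=3$ and $8$ for $n=4$. Counting dimensions with the table, we find
\[
\dim N^2/V_1N^1=\begin{cases}\dim Y-3&\text{in rows 3 and 4},\\ \dim Y-2&\text{in rows 5 and 6}.\end{cases}
\]

In rows 4--6, let $y,y'$ be a basis of $V_2$ with degrees $h,h\epsilon^{-1}$. The component $Y_d$ of $Y$ of degree $g^2\epsilon^dh$ lies in $Q_d\ot y\oplus Q_{d+1}\ot y'$. Since $c^2$ interchanges $V_1\ot y$ and $V_1\ot y'$, both projections are injective on $Y_d$. One of $d,d+1$ is $\pm1$, so $\dim Y_d\le1$. This settles row 4.

If $d$ and $d+1$ are both non-zero, then $\epsilon$ preserves $Y_d$ and acts on the two summands by $\lambda$ and $\lambda^{-1}$. In rows 5 and 6 these scalars differ, so $Y_d=0$. Only $d=0$ and $d=-1$ remain, and $\dim Y\le2$.

In row 3, let $\supp V_2=\{z\}$. By \eqref{eq:c2}, $N^1=\bigoplus_i(V_1)_{g\epsilon^i}\ot\ell_i$, where $\ell_i\subset V_2$ is an eigenline of $g\epsilon^i$. The component of $V_1\ot N^1$ of degree $g^2z$ has dimension $3$. An element of $Y$ of degree $g^2\epsilon^{\pm1}z$ has the form $r\ot u$, where $r$ spans $Q_{\pm1}$ and involves all three basis tensors. So $u\in\bigcap_i\ell_i$, which is zero because $V_2$ is simple. Hence $\dim Y\le3$.
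\end{proof}

\section{Generation in degree one}\label{sec:gen}

Here is our first main result.

\begin{theorem}\label{thm:gen}
Let $H$ be a pointed Hopf algebra with an arbitrary group $G$ of group-like elements. Assume that the dimension of its diagram is finite and non-zero in $\kk$, and that no isolated factor of its infinitesimal braiding $V$ is anomalous. Then
\[
\gr H\simeq\toba(V)\#\kk G.
\]
In particular, this holds whenever $V$ is connected of rank at least two.
\end{theorem}

The dual of the diagram is a pre-Nichols algebra of $V^*$, and it is a Nichols algebra if and only if the diagram is. So the theorem follows from the next statement.

\begin{prop}\label{prop:min}
Suppose that $V$ has a finite-dimensional pre-Nichols algebra $R\ne\toba(V)$ with $\dim R\ne0$ in $\kk$. Then some elementary module $U$ has such a pre-Nichols algebra too, $U$ has an odd relation, and $U$ or $U^*$ is an isolated factor of $V$.
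\end{prop}

\begin{proof}
Call $(U,S)$ a \emph{counterexample} if the following hold:
\begin{itemize}
\item $U=\bigoplus_{i\in\I}U_i$ is a sum of simple modules over $G_U$;
\item $S\ne\toba(U)$ is an $\N_0^\theta$-graded pre-Nichols algebra of $U$ whose dimension is finite and non-zero in $\kk$;
\item each isolated factor of $U$ is a point, is of type $\sF$ or $\sT$, or is an isolated factor of $V$ or the dual of one.
\end{itemize}
Counterexamples exist by Lemma \ref{lem:good}(c). Choose one with $\dim S$ minimal. By Lemmas \ref{lem:good} and \ref{lem:closed}, the subalgebra generated by $U_J$ is $\toba(U_J)$ for every proper subset $J\subset\I$.

Let $\beta$ be minimal among the degrees in which $S\to\toba(U)$ has a kernel. That kernel consists of primitive elements, because the projection is injective in all smaller degrees. For the same reason it is a quotient of $\Rel_\beta$. By Lemma \ref{lem:good}(b),
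\begin{equation}\label{eq:W}
U\oplus W\text{ is good for some simple subquotient $W$ of }\Rel_\beta.
\end{equation}

\smallskip\noindent\textbf{Step 1.} \emph{If $\theta\ge2$, then every reflection of $U$ carries a minimal counterexample.}

Fix $i$. Since $U_i$ generates $\toba(U_i)$, we have $S=K\#\toba(U_i)$. Here $K$ is a Hopf algebra in Yetter--Drinfeld modules over $A_i$, generated by the primitive subobjects $\widehat L_j=(\ad\toba(U_i))U_j$, $j\ne i$.

Suppose that some $\widehat L_j\twoheadrightarrow L_{ij}$ is not injective. Then $U_i\oplus U_j$ does not generate its Nichols algebra, so $\theta=2$. Moreover \eqref{eq:W} holds with $\beta=m\alpha_i+\alpha_j$ for some $m$. This contradicts Proposition \ref{prop:rank2}(b).

Hence $K$ is a pre-Nichols algebra of $L=\bigoplus_{j\ne i}L_{ij}$. Put $S'=\Omega(K)\#\toba(U_i^*)$. As in \eqref{eq:refl}, the top components of the $L_{ij}$ are primitive in $S'$ and generate $\Omega(L)$ under the adjoint action of $U_i^*$. So $S'$ is an $\N_0^\theta$-graded pre-Nichols algebra of $\rho_iU$, of dimension $\dim S>\dim\toba(\rho_iU)$. By Lemma \ref{lem:closed} it is a minimal counterexample.

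\smallskip\noindent\textbf{Step 2.} \emph{We have $\theta=1$.}

Otherwise, divide the Hilbert series of $S$ by that of $\toba(U)$. The result is a polynomial different from $1$, so it contains a monomial $t^\nu$ with $0\ne\nu\in\N_0^\theta$. It equals the ratio of the series of $K$ and $\toba(L)$. Hence the corresponding polynomial for $S'$ contains $t^{s_i\nu}$. Iterating along a longest sequence for $\I$, we obtain by \eqref{eq:w0} a polynomial with a negative exponent, which is absurd.

\smallskip
By \eqref{eq:W} and Proposition \ref{prop:rank1}, $U$ is elementary and has an odd relation. By Lemma \ref{lem:notanom}, it is not of type $\sF$ or $\sT$.
\end{proof}

In characteristic zero, the reduction also removes the finiteness of the group from the statement proposed in \cite{P}. That preprint is not used anywhere else in this paper.

\begin{coro}
Let $p=0$. If every finite-dimensional pointed Hopf algebra is generated in degree one, then so is every pointed Hopf algebra with finite-dimensional diagram.
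\end{coro}

\begin{proof}
By Proposition \ref{prop:min}, it suffices to realize a good elementary module $U$ over a finite quotient of $G_U$. This group is generated by a finite conjugacy class, so its center has finite index. By Schur's theorem its commutator subgroup is finite. Its abelianization is generated by any $g\in\supp U$. A suitable power of $g$ is central and acts trivially on $U$, since $q_U$ is a root of unity. The quotient by that power is finite.
\end{proof}

\section{Liftings of Nichols algebras}\label{sec:lift}

In this section all groups are finite, of order non-zero in $\kk$, so all modules are semisimple. We call $V$ \emph{admissible} if it is good, each isolated factor is a point or of type $\sF$, and no factor is of type $\sT$. By Lemma \ref{lem:closed}, reflections and sums of factors of an admissible module are admissible. We prove our second main result.

\begin{theorem}\label{thm:lift}
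Let $H$ be a finite-dimensional pointed Hopf algebra with $\dim H\ne0$ in $\kk$, group $G$ and admissible infinitesimal braiding $V$. Then $H$ is a cocycle deformation of $\toba(V)\#\kk G$.

In particular, this holds if $V$ is connected of rank at least three, or connected of rank two and not as in row 7 of Theorem \ref{thm:HV}.
\end{theorem}

Note that $V$ is automatically good, by Lemma \ref{lem:good}(a) applied to the dual of the diagram.

\subsection{A cohomology group}
Let $V=\bigoplus_{i\in\I}V_i$ be good and put $A=\toba(V)\#\kk G$. Consider the Gerstenhaber--Schack bicomplex \cite{GS}
\[
C^{a,b}=\Hom(A^{\ot a},A^{\ot b}),\qquad a,b\ge0,
\]
including its row and column of index zero. Its two differentials are the Hochschild differential for the bimodule $A^{\ot b}$ and the Cartier differential for the bicomodule $A^{\ot a}$. The normalized subcomplex has the same cohomology.

The total cohomology is $\Ext(\kk,\kk)$ in Yetter--Drinfeld modules over $A$ \cite{T}. This identification comes from the bar and cobar resolutions, so it respects the $\Z^\theta$-grading. Let $\bH(V)_\gamma$ be the third cohomology of the cochains that lower the degree by $\gamma$. It is an $\Ext^3$ group between two shifts of $\kk$ in the graded category.

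Write $\Tor_a(\mu)$ and $\Cotor^b(\mu)$ for the components of degree $\mu$ of $\Tor_a^{\toba(V)}(\kk,\kk)$ and $\Cotor^b_{\toba(V)}(\kk,\kk)$. For fixed $\gamma$, put
\[
E_\mu=\bigoplus_{a+b=3}\Hom^{\kk G}_{\kk G}\big(\Tor_a(\mu),\Cotor^b(\mu-\gamma)\big).
\]

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[(a)] $\bH(\rho_iV)_{s_i\gamma}\simeq\bH(V)_\gamma$.
\item[(b)] If $\bH(V)_\gamma\ne0$ for some $\gamma\ne0$, then the same is true for $V$ regarded over $G_V$.
\item[(c)] If $E_\mu=0$ for all $\mu$, then $\bH(V)_\gamma=0$. If $\gamma\in\Z^J$ and $E_\mu=0$ for all $\mu\notin\N_0^J$, then $\bH(V)_\gamma$ embeds in $\bH(V_J)_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Yetter--Drinfeld modules over $A=\toba(L)\#A_i$ are the same as Yetter--Drinfeld modules over $\toba(L)$ inside the category of those over $A_i$. By \eqref{eq:refl}, $\Omega$ therefore induces an equivalence between the categories for $V$ and for $\rho_iV$; this is the equivalence of \cite{BLS}. It preserves gradings and the trivial module.

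(b) Put $A'=\toba(V)\#\kk G_V$. The modules whose coaction takes values in $A'$ form a direct summand of the category, and it contains $\kk$. They are the modules over a crossed product of the Drinfeld double of $A'$ with $G/G_V$. As $|G/G_V|$ is invertible, restriction to the double is injective on $\Ext$. The new grading refines the old one.

(c) Filter the cochains by the degree $\mu$ of their arguments. In the associated graded complex, the outer terms of both differentials involve only the actions and coactions of $\kk G$. This complex is thus $\Hom(X_\bullet,Y^\bullet)$ in Hopf bimodules over $\kk G$, where
\[
X_a=\kk G\ot A^{\ot a}\ot\kk G,\qquad Y^b=\kk G\ot A^{\ot b}\ot\kk G
\]
are the bar and cobar complexes for $\Tor^A(\kk G,\kk G)$ and $\Cotor_A(\kk G,\kk G)$. That category is semisimple and equivalent to Yetter--Drinfeld modules over $G$. Under the equivalence, the two homologies become $\Tor^{\toba(V)}(\kk,\kk)$ and $\Cotor_{\toba(V)}(\kk,\kk)$. So the third cohomology of the piece with source degree $\mu$ is $E_\mu$, which gives the first claim.

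For the second, consider the cochains that vanish in all source degrees in $\N_0^J$. They form a subcomplex whose third cohomology is zero, and the quotient is the complex for $V_J$.
\end{proof}

\begin{lemma}\label{lem:self}
Let $G=G_V$ and $i\ne j$. Then $V_j$ is not isomorphic to a submodule of $\Rel_{m\alpha_i+\alpha_j}$.
\end{lemma}

\begin{proof}
Suppose it is. By Lemma \ref{lem:twist}, $q_i^m=1$. By the remarks after \eqref{eq:serre}, $V_i$ is not a point. Also $m\ge2$, so $V_i$ and $V_j$ are adjacent, and Theorem \ref{thm:HV} applies to their component.

Suppose that $\dim V_j>1$ or $\dim V_i>2$. Then the two supports generate a non-abelian subgroup, over which both modules remain simple. In rank two this was noted in \S\ref{sec:prelim}. In higher rank, Theorem \ref{thm:HV}(b) shows that the subgroup is transitive on both supports. This contradicts Proposition \ref{prop:rank2}(a).

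So $V_j=\kk y$, $\dim V_i=2$, and the component has rank at least three. Then $q_i=-1$ and $m\le3$, whence $m=2$. It follows that $\toba^2(V_i)$ contains the trivial module.

Let $x,x'$ be a homogeneous basis of $V_i$. The twist acts on $\toba^2(V_i)$ by the scalar by which $c^2$ acts on $x\ot x'$. This scalar is therefore $1$, and $\toba^2(V_i)=\kk xx'$. On $V_i\ot V_j$, $c^2$ is a scalar $\nu\ne1$. Applying the skew derivation dual to $y$ to $(\ad x)(\ad x')y$ gives $(1-\nu)^2xx'\ne0$. So $N^2=0$, contradicting \eqref{eq:serre}.
\end{proof}

\subsection{Vanishing}

\begin{theorem}\label{thm:van}
If $V$ is admissible, then $\bH(V)_\gamma=0$ for all $\gamma\ne0$.
\end{theorem}

\begin{proof}
Take a counterexample with $\dim\toba(V)$ minimal. By Lemma \ref{lem:H}(b) we may assume that $G=G_V$. By Lemma \ref{lem:H}(a) we may replace $(V,\gamma)$ by any iterated reflection. By minimality, the second part of Lemma \ref{lem:H}(c) never applies to a proper subset $J$.

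Recall that $\Tor_1=\Cotor^1=V$, and that $\Tor_a$ and $\Cotor^a$ lie in total degrees at least $a$. If $\gamma$ has coordinates of both signs, then only the terms $(a,b)=(2,1)$ and $(1,2)$ can contribute to some $E_\mu$. Hence in that case
\begin{equation}\label{eq:mixed}
\pm\gamma=\beta-\alpha_j\qquad\text{for some $j$ and $\beta\in\N_0^\theta$ with }\beta_j=0,\ |\beta|\ge2.
\end{equation}
With the plus sign, the only non-zero term is $E_\beta=\Hom^{\kk G}_{\kk G}(\Rel_\beta,V_j)$.

\smallskip\noindent\textbf{Step 1.} \emph{No iterated reflection of $\gamma$ is a multiple of some $\alpha_i$.}

Suppose that $\gamma=m\alpha_i$. Reflecting at $i$ if necessary, we may assume that $m>0$. For $\mu\notin\N_0\alpha_i$, the only possible terms are $\Hom^{\kk G}_{\kk G}(\Rel_{m\alpha_i+\alpha_j},V_j)$ with $j\neq i$. They vanish by Lemma \ref{lem:self}. So $V=V_i$, which is a point or of type $\sF$. It remains to see that $V$ does not occur in $\Tor_2$ and that the trivial module does not occur in $\Tor_3$.

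For a point whose label $q$ has order $N$, these modules are $V^{\ot N}$ and $V^{\ot(N+1)}$. Their labels are $1$ and $q\neq 1$.

For $\sF$ we have $p\ne2,3$. The Yoneda algebra of $\toba(\sF)$ is then a polynomial ring over the quadratic dual, in one variable of cohomological degree four \cite{SV,He}. So $\Tor_2$ and $\Tor_3$ lie in degrees $2$ and $3$. The twist is $1$ on the former. The support of the latter acts on $\supp V$ by odd permutations, so it does not contain the identity.

\smallskip\noindent\textbf{Step 2.} \emph{We may assume that $\gamma=\beta-\alpha_j$ as in \eqref{eq:mixed}, with $\beta=m\alpha_i$ or $\beta=m\alpha_i+\alpha_k$, $k\ne i$.}

A longest sequence for $\I$ reverses the sign of any vector in $\pm\N_0^\theta$, and each reflection changes one coordinate. By Step 1, some iterated reflection of $\gamma$ therefore has coordinates of both signs, and \eqref{eq:mixed} holds for it. By \eqref{eq:w0}, we may assume that the sign is plus.

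Now follow a longest sequence for $\I\setminus\{j\}$. The $j$-th coordinate stays equal to $-1$. By \eqref{eq:w0}, some other coordinate is negative at the end. Stop just before the first reflection, say at $i$, that makes another coordinate negative. At that moment $\gamma=\beta-\alpha_j$ with $\beta\in\N_0^\theta$ and $\beta_j=0$. By Step 1, $\beta\ne0$, and then $|\beta|\ge2$ by \eqref{eq:mixed}.

The vector $s_i\gamma$ has two negative coordinates. By \eqref{eq:mixed}, its positive part is zero or a single $\alpha_k$. So $\beta$ has the stated form.

\smallskip\noindent\textbf{Step 3.} \emph{Conclusion.}

We have $E_\beta\neq0$, so $V_j$ embeds in $\Rel_\beta$. By Lemma \ref{lem:H}(c) and minimality, $\I$ consists of $j$ and the support of $\beta$. As $\supp V_j$ lies in the subgroup generated by the remaining supports, those supports generate $G$.

If $\beta=m\alpha_i+\alpha_k$, this contradicts Proposition \ref{prop:rank2}(b). If $\beta=m\alpha_i$, then Proposition \ref{prop:rank1} shows that $V_i$ is an isolated elementary factor with an odd relation. It is of type $\sF$ by admissibility, which contradicts Lemma \ref{lem:notanom}.
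\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
By Theorem \ref{thm:gen} and Lemma \ref{lem:notanom}, $\gr H\simeq A=\toba(V)\#\kk G$. Split the coradical filtration compatibly with the unit and the counit. Then $H$ becomes a coquasi-bialgebra structure on the vector space $A$ of the form
\begin{equation}\label{eq:def}
m+\sum_{e\ge d}m_e,\qquad\Delta+\sum_{e\ge d}\Delta_e,\qquad\varepsilon^{\ot3}+\sum_{e\ge d}\Phi_e.
\end{equation}
Here $m$ and $\Delta$ are the operations of $A$, a term with index $e$ lowers the total degree by $e$, and initially $d=1$ and all $\Phi_e$ are zero.

Consider any structure \eqref{eq:def}. Its axioms are the pentagon, quasi-associativity, the compatibility of product and coproduct, and coassociativity. Their terms of order $d$ say that, up to signs, $(\Phi_d,m_d,\Delta_d,0)$ is a normalized cocycle in
\[
C^{3,0}\oplus C^{2,1}\oplus C^{1,2}\oplus C^{0,3}.
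\]
By Theorem \ref{thm:van}, it is the coboundary of a normalized cochain that lowers the degree by $d$. Such a cochain has no component in $C^{0,2}$, so it is a pair $(\sigma_d,f_d)\in C^{2,0}\oplus C^{1,1}$.

Twist the structure by the convolution invertible map $\varepsilon^{\ot2}\pm\sigma_d$, and transport it along $\id\pm f_d$. This changes the terms of order $d$ by that coboundary. With suitable signs we obtain a structure \eqref{eq:def} with $d$ replaced by $d+1$.

Since $A$ is finite-dimensional, after finitely many steps we reach $A$ itself. Thus $A$ is isomorphic to the twist of $H$ by a normalized convolution invertible map $\sigma\colon H\ot H\to\kk$. Both $H$ and $A$ have trivial associator, which says that $\sigma$ is a Hopf $2$-cocycle.
\end{proof}

\section{Future directions}\label{sec:future}

\begin{question}
Is there a good anomalous module? A negative answer would remove the last hypothesis of Theorem \ref{thm:gen}.
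\end{question}

\begin{question}
Does Theorem \ref{thm:lift} hold for the tetrahedral family? To extend Step 1 in the proof of Theorem \ref{thm:van}, one needs information on $\Tor_3$ of the $72$-dimensional algebra $\toba(\sT)$ that we do not have.
\end{question}

\begin{question}
Does Theorem \ref{thm:lift} hold for infinite groups, or when $p$ divides $|G|$ but not the dimension of the diagram? The proof of Lemma \ref{lem:H} uses semisimplicity, and group cohomology may contribute further terms.
\end{question}

\begin{thebibliography}{AnGa}

\bibitem[AHV]{AHV} N. Andruskiewitsch, I. Heckenberger, L. Vendramin, \emph{Pointed Hopf algebras of odd dimension and Nichols algebras over solvable groups}, arXiv:2411.02304.

\bibitem[AS]{AS} N. Andruskiewitsch, H.-J. Schneider, \emph{On the classification of finite-dimensional pointed Hopf algebras}, Ann. of Math. \textbf{171} (2010), 375--417.

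\bibitem[An]{An} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. \textbf{683} (2013), 189--251.

\bibitem[AnGa]{AnGa} I. Angiono, C. Galindo, \emph{Pointed finite tensor categories over abelian groups}, Internat. J. Math. \textbf{28} (2017).

\bibitem[AnGI]{AnGI} I. Angiono, A. Garc\'ia Iglesias, \emph{Liftings of Nichols algebras of diagonal type II. All liftings are cocycle deformations}, Selecta Math. \textbf{25} (2019), Paper No. 5.

\bibitem[AnGu]{AnGu} I. Angiono, O. S. Guti\'errez, \emph{Pointed Hopf algebras over non-abelian groups with decomposable braidings, II}, arXiv:2612.06253.

\bibitem[AKM]{AKM} I. Angiono, M. Kochetov, M. Mastnak, \emph{On rigidity of Nichols algebras}, J. Pure Appl. Algebra \textbf{219} (2015), 5539--5559.

\bibitem[ALS]{ALS} I. Angiono, S. Lentner, G. Sanmarco, \emph{Pointed Hopf algebras over non-abelian groups with non-simple standard braidings}, arXiv:2206.10726.

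\bibitem[AnS]{AnS} I. Angiono, G. Sanmarco, \emph{Pointed Hopf algebras over non-abelian groups with decomposable braidings. I}, J. Algebra \textbf{549} (2020), 78--111.

\bibitem[BLS]{BLS} A. Barvels, S. Lentner, C. Schweigert, \emph{Partially dualized Hopf algebras have equivalent Yetter--Drinfel'd modules}, J. Algebra \textbf{430} (2015), 303--342.

\bibitem[GS]{GS} M. Gerstenhaber, S. D. Schack, \emph{Bialgebra cohomology, deformations, and quantum groups}, Proc. Nat. Acad. Sci. USA \textbf{87} (1990), 478--481.

\bibitem[HLV]{HLV} I. Heckenberger, A. Lochmann, L. Vendramin, \emph{Braided racks, Hurwitz actions and Nichols algebras with many cubic relations}, Transform. Groups \textbf{17} (2012), 157--194.

\bibitem[HS]{HS} I. Heckenberger, H.-J. Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. \textbf{247}, Amer. Math. Soc. (2020).

\bibitem[HV1]{HV1} I. Heckenberger, L. Vendramin, \emph{The classification of Nichols algebras over groups with finite root system of rank two}, J. Eur. Math. Soc. \textbf{19} (2017), 1977--2017.

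\bibitem[HV2]{HV2} I. Heckenberger, L. Vendramin, \emph{A classification of Nichols algebras of semi-simple Yetter--Drinfeld modules over non-abelian groups}, J. Eur. Math. Soc. \textbf{19} (2017), 299--356.

\bibitem[He]{He} E. Herscovich, \emph{An elementary computation of the cohomology of the Fomin--Kirillov algebra with 3 generators}, Homology Homotopy Appl. \textbf{22} (2020), 367--386.

\bibitem[P]{P} \emph{On the Andruskiewitsch--Schneider conjecture}, preprint, arXiv:2612.22198.

\bibitem[R]{R} D. E. Radford, \emph{Pointed Hopf algebras are free over Hopf subalgebras}, J. Algebra \textbf{45} (1977), 266--273.

\bibitem[SS]{SS} S. Shnider, S. Sternberg, \emph{The cobar resolution and a restricted deformation theory for Drinfeld algebras}, J. Algebra \textbf{169} (1994), 343--366.

\bibitem[SV]{SV} D. \c Stefan, C. Vay, \emph{The cohomology ring of the 12-dimensional Fomin--Kirillov algebra}, Adv. Math. \textbf{291} (2016), 584--620.

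\bibitem[T]{T} R. Taillefer, \emph{Cohomology theories of Hopf bimodules and cup-product}, Algebr. Represent. Theory \textbf{7} (2004), 471--490.

\bibitem[X]{X} R. Xiong, \emph{Pre-Nichols algebras and generation of pointed Hopf algebras in positive characteristic}, arXiv:2610.25242.

\end{thebibliography}
\end{document}
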